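# Feynman propagators on slowly decaying perturbations of stationary spacetimes: the sharp exponent 1/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amar recently proved that the Feynman problem is Fredholm for wave operators on exponentially decaying perturbations of stationary spacetimes with compact Cauchy surface. Earlier constructions allow slower decay, but require the time derivative of the coefficients to be integrable. We remove this requirement for formally self-adjoint wave-type operators, without any positivity assumption. If the time derivatives are in $L^p$ for some $p<2$, the Feynman problem is invertible for almost every value of the squared mass. For arbitrarily oscillating perturbations of size $|t|^{-\delta}$ in $C^\infty$, with $1/2<\delta\le1$, the exceptional values have Hausdorff dimension at most $2(1-\delta)$. At $\delta=1/2$ the Fredholm property can fail for every mass and every boundary condition at infinity.

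## 1. Results

### Setting

Let $\Sigma$ be a closed $n$-manifold with a smooth density and a Hermitian vector bundle. On $\mathbb R\times\Sigma$ consider
$$g=a\,dt^2-h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad a>0 .$$
A *wave-type operator* is a differential operator with principal symbol $(a^{-1}(\sigma-\beta\cdot\xi)^2-|\xi|_h^2)\,\mathrm{Id}$. Every formally self-adjoint one has the form
$$P=(D_t-B^*)\,a^{-1}(D_t-B)-L,\qquad D_t=-i\partial_t .$$
Here $B(t)$ and $L(t)=L(t)^*$ are differential operators on $\Sigma$ with principal symbols $\beta\cdot\xi$ and $|\xi|_h^2$. After conjugation by the square root of the volume density, this includes the wave operator coupled to any unitary connection and Hermitian potential. We study $P-\lambda$, where $\lambda\in\mathbb R$ is the squared mass.

**Hypothesis (A).** The coefficients $c(t)$ of $a,B,L$ converge in $C^\infty(\Sigma)$, as $t\to\pm\infty$, to those of stationary wave-type operators $P_{\rm out},P_{\rm in}$ for which $\partial_t$ is timelike. There are $\theta\in(0,1]$ and a continuous function $\rho>0$, tending to $0$ at $\pm\infty$, such that
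$$\|\partial_t^jc(t)\|_{C^l(\Sigma)}\le C_{jl}\,\rho(t)^{\min(j\theta,1)}\qquad(j\ge1,\ l\ge0).$$

We assume (A) throughout. Two examples are the following.

* **(E1)** $c-c_{\rm out/in}$ and all its derivatives are $O(|t|^{-\delta})$, with no gain on differentiation. Take $\theta=1$ and $\rho=\langle t\rangle^{-\delta}$.
* **(E2)** $c$ converges at no specified rate, and $\partial_t^jc=O(|t|^{-\epsilon j})$ in $C^\infty(\Sigma)$ for some $\epsilon\in(0,1]$. Take $\theta=\epsilon/2$ and $\rho=\langle t\rangle^{-2}$. This allows metric perturbations such as $|t|^{-0.01}\sin|t|^{0.99}$, which have infinite total variation.

Put $\mathcal H_\nu=H^{\nu+1/2}(\Sigma)\oplus H^{\nu-1/2}(\Sigma)$ and $\psi_u=(u,a^{-1}(D_t-B)u)$. The equation $(P-z)u=f$ is equivalent to
$$D_t\psi_u=H(t,z)\psi_u+(0,f),\qquad H(t,z)=\begin{pmatrix}B&a\\L+z&B^*\end{pmatrix}.$$
The *charge* is the Hermitian form $q((u,v),(u',v'))=\langle u,v'\rangle+\langle v,u'\rangle$ on $\mathcal H_0$, linear in the first argument. We write $q(\psi)=q(\psi,\psi)$.

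Let $\Pi^\pm_{\rm out/in}(\lambda)$ be the spectral projection of $H_{\rm out/in}(\lambda)$ onto the real eigenvalues on whose eigenspaces $\pm q$ is positive definite (see Lemma 2.2).

Call $\lambda$ a *threshold* if either model has an eigenvector of charge zero with a real eigenvalue. We will see that there are at most countably many thresholds. Call $\lambda$ *stable* if $L-B^*a^{-1}B+\lambda>0$ for both models. A stable $\lambda$ is not a threshold, and for it $\Pi^\pm$ are the usual positive and negative frequency projections.

Let $Y=L^1(\mathbb R;H^{-1/2}(\Sigma))$. Let $X_\lambda^{\max}$ be the Banach space of all $u$ with $\psi_u\in C_b(\mathbb R;\mathcal H_0)$ and $(P-\lambda)u\in Y$, with the graph norm. The *Feynman space* $X_\lambda$ is the closed subspace defined by
$$\lim_{t\to+\infty}(1-\Pi^+_{\rm out}(\lambda))\psi_u(t)=0,\qquad \lim_{t\to-\infty}(1-\Pi^-_{\rm in}(\lambda))\psi_u(t)=0\quad\text{in }\mathcal H_0 .$$

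### Main theorems

**Theorem 1.** In each of the following cases there is a set $\mathcal N\subset\mathbb R$ of the stated size such that $P-\lambda:X_\lambda\to Y$ is an isomorphism for all real $\lambda\notin\mathcal N$.

* (a) If $\rho\in L^p$ for some $p\in[1,2)$, then $\mathcal N$ has measure zero.
* (b) If $\rho=\langle t\rangle^{-\delta}$ with $1/2<\delta\le1$, then $\dim_H\mathcal N\le2(1-\delta)$.
* (c) If $\rho\in L^1$, as in (E2), then $\mathcal N$ is countable and contains no stable $\lambda$. Moreover $P-\lambda$ is Fredholm of index $0$ whenever $\lambda$ is not a threshold.

**Theorem 2 (sharpness).** Let $\Delta\ge0$ be a scalar Laplace–Beltrami operator on $\Sigma$, and let $P=D_t^2-\Delta-V(t)$.

* (a) There is a real $V$ with $V^{(j)}=O(\langle t\rangle^{-1/2})$ for all $j\ge0$ with the following property. For **every** real $\lambda$, the operator $P-\lambda$ is not Fredholm into $Y$ on any closed subspace of $X_\lambda^{\max}$ containing $C_c^\infty$.
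* (b) For each given $\lambda>0$, the same failure occurs at $\lambda$ for some $V$ with $V^{(j)}=O(\langle t\rangle^{-1})$ for all $j\ge0$.

So the exponent $1/2$ is optimal, and an exceptional set cannot be avoided when $\delta\le1$.

The next theorem covers thresholds, non-symmetric perturbations and wavefront sets.

**Theorem 3.**

* (a) Let $\lambda$ be any real number. Let $J$ be the largest size of a Jordan block of $H_{\rm out/in}(\lambda)$ at a real eigenvalue. Assume (E1) with $\delta>J$, and put $Y_J=\langle t\rangle^{1-J}Y$. Then $P-\lambda:\{u\in X_\lambda:(P-\lambda)u\in Y_J\}\to Y_J$ is Fredholm. For the massless scalar wave operator, $J\le2$.
* (b) Let $P_1$ be any smooth first-order differential operator on $\mathbb R\times\Sigma$ whose coefficients have all $C^l(\Sigma)$ norms integrable in $t$. In case (a), require integrability against $\langle t\rangle^{J-1}$. Adding $P_1$ to any of the Fredholm operators obtained in Theorem 1 or in (a) gives a Fredholm operator of the same index.
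* (c) Let $\theta=1$, $\rho\in L^1$ and $u\in X_\lambda$. If $(P-\lambda)u=0$ for $t>t_0$, then over $t>t_0$ the set $\mathrm{WF}(u)$ contains only future-directed null covectors. The analogous statement holds in the past with past-directed covectors.

### Previous results

Amar [A, Theorem 4.3] proves the Fredholm property on exponentially weighted spaces when the coefficients converge exponentially.

Dereziński and Siemssen [DS1, DS2] construct the in-out Feynman inverse for scalar fields with positive Hamiltonian and coefficients of integrable time variation. Gérard and Wrochna [GW] construct Hadamard in and out states for static ends and positive mass, assuming symbol estimates $\partial_t^j(c-c_{\rm out/in})=O(|t|^{-\mu-j})$ with $\mu>0$. The related results of Shen and Wrochna [SW] on Dirac operators, and of Nakamura and Taira [NT] on essential self-adjointness, need decay of order $\delta>1$.

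In all these works $\partial_tc\in L^1$. To my knowledge, Theorem 1 is the first general solvability theorem for this Feynman problem beyond that class. It also needs no positivity.

For ordinary differential operators, the condition $p<2$ and the bound $2(1-\delta)$ are known from work of Christ and Kiselev [CK1, CK2] and Remling [R]. Denisov [De1] studies Schrödinger evolutions for generic parameters. The one-dimensional theory does not transfer automatically to PDEs: Becker and Yang [BY] have announced a disproof of Simon's multidimensional $L^2$ conjecture.

Here infinitely many modes are coupled through the principal symbol, and no WKB phases are available. The main new tool is Proposition 4.1, a Plancherel inequality in the mass that needs no information about phases.

### Scope

Theorem 3(a,b) covers every wave-type operator that converges exponentially to formally self-adjoint models with $\partial_t$ timelike, on spaces different from Amar's. Amar also allows non-self-adjoint models, complex absorption and all Sobolev orders. We do not.

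Some restriction on the models is inherent in allowing slow decay. The modes of $D_t^2-\Delta+i$ have time dependence $e^{\pm i\sigma t}$ with $\operatorname{Re}\sigma>0>\operatorname{Im}\sigma$, and the ratio $e^{-2i\sigma t}$ decays exponentially as $t\to+\infty$. So no space that is stable under multiplication by Schwartz functions of $t$ can admit the future-directed modes there and exclude the past-directed ones.

We make no wavefront claim beyond Theorem 3(c). We also leave open the endpoint $p=2$, which even for ODEs is tied to the nonlinear Carleson problem [De2].

## 2. The stationary models

Fix a self-adjoint elliptic first-order operator $\Lambda\ge1$ on $\Sigma$. It acts on both components of $\psi$ and defines the norms $\|\cdot\|_\nu$ of $\mathcal H_\nu$. Write $\|\cdot\|=\|\cdot\|_0$.

An operator has *order $m$* if it is bounded $\mathcal H_\nu\to\mathcal H_{\nu-m}$ for all $\nu$. Thus $H$ has order $1$ and $\partial_zH$ has order $-1$. Let $\dagger$ denote the $q$-adjoint. Then $H(t,\lambda)^\dagger=H(t,\lambda)$ for real $\lambda$, and
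$$\operatorname{Im}q(H(t,z)\psi,\psi)=\operatorname{Im}z\,\|u\|_{L^2}^2,\qquad\psi=(u,v).\tag{1}$$
The Cauchy problem is well posed in each $\mathcal H_\nu$, and it conserves $q$ for real $z$. The substitution $t\mapsto-t$, $(u,v)\mapsto(u,-v)$ exchanges the two ends and reverses $q$. We therefore work at the future end.

Let $\mathcal C$ be a finite union of vertical lines and circles. Call an operator $H'$ of order $1$ *regular on $\mathcal C$* if
$$(\Lambda+|\sigma|)(H'-\sigma)^{-1}\quad\text{and}\quad(H'-\sigma)^{-1}(\Lambda+|\sigma|)$$
have order $0$, uniformly for $\sigma\in\mathcal C$. Circles define Riesz projections. A line $\operatorname{Re}\sigma=\sigma_0$ defines the half-plane projection
$$\Pi_{>\sigma_0}(H')=\frac12+\frac1{2\pi}\,\mathrm{p.v.}\!\int(H'-\sigma_0-iy)^{-1}dy,$$
initially on the domain of $H'$. These projections obey the usual rules of the holomorphic functional calculus.

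**Lemma 2.1.** Let $H',H''$ be regular on $\mathcal C$, and let $E(\sigma)$ be a bounded continuous family of order $m$. Then $\int_{\mathcal C}(H'-\sigma)^{-1}E(\sigma)(H''-\sigma)^{-1}d\sigma$ converges weakly and has order $m-1$. In particular, if $H'-H''$ has order $m$, then corresponding spectral projections differ by an operator of order $m-1$.

*Proof.* Put $\Lambda_\sigma=\Lambda+|\sigma|$. The integrand is $\Lambda_\sigma^{-1}\tilde E(\sigma)\Lambda_\sigma^{-1}$, with $\tilde E$ bounded of order $m$. The spectral theorem gives
$$\int_{\mathcal C}\|\Lambda_\sigma^{-1}\psi\|_{\nu+1/2}^2\,|d\sigma|\le C\|\psi\|_\nu^2 .$$
By Cauchy–Schwarz, the matrix element of the integral between $\psi$ and $\phi$ is at most $C\|\psi\|_\nu\|\phi\|_{m-1-\nu}$. The last claim follows from the resolvent identity. ∎

**Lemma 2.2.** Let $\lambda_0\in\mathbb R$ and $H_*=H_{\rm out}(\lambda_0)$. The spectrum of $H_*$ is discrete and lies in a horizontal strip, and $H_*$ is regular on every contour $\mathcal C$ that avoids it. There is a decomposition into spectral projections of order $0$,
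$$1=\Pi_*^++\Pi_*^-+\Pi_*^\uparrow+\Pi_*^\downarrow+\Pi_*^0 .$$
Here $\Pi_*^\pm=\Pi^\pm_{\rm out}(\lambda_0)$. The projections $\Pi_*^\uparrow$ and $\Pi_*^\downarrow$ belong to the open upper and lower half-planes, and $\Pi_*^0$ belongs to the remaining real eigenvalues.

For some $\sigma_0>0$, all spectrum in $\pm\operatorname{Re}\sigma\ge\sigma_0$ belongs to $\Pi_*^\pm$. The other three projections are smoothing and of finite rank. For $\psi=(u,v)\in\operatorname{Ran}\Pi_*^\pm$,
$$\pm q(\psi)\ge c\|\psi\|^2,\qquad\|u\|_{L^2}\ge c\|\psi\|_{-1/2}.\tag{2}$$
If $\lambda_0$ is not a threshold then $\Pi_*^0=0$. There are at most countably many thresholds.

*Proof.* The energy is
$$q(H_{\rm out}(\lambda)\psi,\psi)=\|a^{-1/2}(Bu+av)\|_{L^2}^2+\langle(L-B^*a^{-1}B+\lambda)u,u\rangle .$$
Since $\partial_t$ is timelike, $L-B^*a^{-1}B$ is elliptic with positive symbol. So for a large $\lambda_1$ the energy is an equivalent inner product on $\mathcal H_{1/2}$. In this inner product $H_{\rm out}(\lambda_1)$ is self-adjoint, elliptic and invertible. It differs from $H_*$ by an operator of order $-1$. This gives the claims on the spectrum and on regularity.

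Conjugate $H_{\rm out}(\lambda_1)$ by $\operatorname{diag}(\Lambda,1)$ and by the square root of the operator representing the energy. The result is an ordinary self-adjoint elliptic pseudodifferential operator. By Seeley [Se], its positive and negative spectral projections are pseudodifferential. Computing principal symbols shows that those of $H_{\rm out}(\lambda_1)$ agree modulo order $-1$ with
$$Q^\pm=\frac12\begin{pmatrix}1&\pm\omega^{-1}\\\pm\omega&1\end{pmatrix},$$
where $\omega>0$ has principal symbol $a^{-1/2}|\xi|_h$. By Lemma 2.1, $\Pi_{>\sigma_0}(H_*)-Q^+$ also has order $-1$.

On $\operatorname{Ran}Q^+$ we have $q(\psi)=2\langle\omega u,u\rangle$. Also $\Pi_{>\sigma_0}(H_*)$ is $q$-self-adjoint. Hence its range is a Pontryagin space, with a finite number $\kappa$ of negative squares.

Pontryagin's theorem [Bo, Ch. IX] says that a bounded self-adjoint operator on such a space has a nonpositive invariant subspace of dimension $\kappa$. Apply it to $(H_*-\sigma_0)^{-1}$. If $\kappa>0$, we obtain an eigenvector with $q\le0$. Moving $\sigma_0$ past the real part of its eigenvalue splits off a nondegenerate subspace that is not positive definite, so $\kappa$ decreases. After finitely many steps $\kappa=0$, and $q$ is uniformly positive on the range. The left half-plane is treated in the same way.

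Finitely many eigenvalues remain. Eigenspaces of distinct real eigenvalues are $q$-orthogonal. A definite eigenspace carries no nontrivial Jordan chain, because the eigenvector in such a chain has charge zero. This proves the decomposition and the first inequality in (2). An eigenspace without nonzero neutral vectors is definite, so $\Pi_*^0=0$ away from thresholds.

Since $\Pi_*^\pm-Q^\pm$ has order $-1$, on $\operatorname{Ran}\Pi_*^\pm$ we have
$$\|\psi\|_\nu\le C\|u\|_{H^{\nu+1/2}}+C\|\psi\|_{\nu-1}$$
whenever the right side is finite. If $u=0$, then $\psi$ is therefore smooth with $q(\psi)=0$, so $\psi=0$. The usual compactness argument now removes the last term. Taking $\nu=-1/2$ completes the proof of (2).

Finally, consider $\hat P(\sigma)=(\sigma-B^*)a^{-1}(\sigma-B)-L$ for real $\sigma$. This is an analytic self-adjoint family with fixed domain and compact resolvent. By Rellich's theorem [Ka, VII.3.9], it has analytic eigenvalues $\mu_j(\sigma)$ and an analytic orthonormal eigenbasis.

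Eigenvectors of $H_{\rm out}(\lambda)$ at $\sigma$ correspond to solutions of $\hat P(\sigma)u=\lambda u$, and their charge is $\langle\hat P'(\sigma)u,u\rangle$. This form is diagonal, with entries $\mu_j'(\sigma)$ for those $j$ with $\mu_j(\sigma)=\lambda$. So a threshold is either a critical value of some $\mu_j$ or the value at a transversal crossing of two branches. There are at most countably many of each. ∎

## 3. Decoupling

Fix $\lambda_0$. Choose $\sigma_0$ as in Lemma 2.2, with the lines $\operatorname{Re}\sigma=\pm\sigma_0$ off the spectrum. Let $\mathcal C$ consist of these lines and of small circles around the eigenvalues between them, placed symmetrically under conjugation.

An operator $H'$ close to $H_*$ is regular on $\mathcal C$, by a Neumann series. So $\mathcal C$ defines projections $\Pi^j(H')$ for $j\in\{+,-,\uparrow,\downarrow,0\}$. By Lemma 2.1 they depend analytically on $H'$. They sum to $1$, since the complement of their sum is a projection of small norm.

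Below, each estimate holds for $t\ge T\ge1$ and for $z$ in a disc $\mathbb D$ centred at $\lambda_0$. We enlarge $T$ and shrink $\mathbb D$ as needed. Each argument uses only finitely many derivatives and Sobolev indices, and statements about order refer to those.

**Lemma 3.1.** Let $K\ge\max(n+1,1/\theta)$ be an integer. There are operators $\Pi^j(t,z)$ and $R(t,z)$, smooth in $t$ and holomorphic in $z$, with the following properties.

1. The $\Pi^j$ are complementary projections of order $0$, as close as we wish to $\Pi_*^j$. As $t\to\infty$ they converge to $\Pi^j(H_{\rm out}(z))$.
2. $R$ has order $-K$ with norm $O(\rho(t))$, and $\Pi^jR\Pi^j=0$.
3. The propagator $U_z(t,s)$ of $D_t\psi=\hat H\psi$, where $\hat H=H-R$, is holomorphic in $z$. It satisfies $\Pi^j(t)U_z(t,s)=U_z(t,s)\Pi^j(s)$.
4. For real $z$, $R^\dagger=R$ and $(\Pi^\pm)^\dagger=\Pi^\pm$.

*Proof.* We use the adiabatic iteration of Kato and Nenciu (see [Ne]). Put $W_{-1}=0$ and
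$$H_k=H-W_{k-1},\qquad\Pi_k^j=\Pi^j(H_k),\qquad W_k=-i\sum_j(\partial_t\Pi_k^j)\Pi_k^j .$$
Let $\mathcal S^{m,l}$ be the class of families $E$ such that $\partial_t^jE$ has order $m$ and norm $O(\rho^{\min((j+l)\theta,1)})$ for all $j\ge0$. Under products both indices add, and $\partial_t$ raises $l$ by one. By (A), $H\in\mathcal S^{1,0}$.

Differentiate the resolvent integrals and apply Lemma 2.1. Inductively, $\Pi_k^j\in\mathcal S^{0,0}$ and $W_k\in\mathcal S^{0,1}$. In particular $W_k\to0$ as $t\to\infty$, so the iteration is well defined.

We claim that
$$W_k-W_{k-1}\in\mathcal S^{-k,k+1}.$$
This holds for $k=0$. If it holds for $k$, the resolvent identity and Lemma 2.1 give $\Pi_{k+1}^j-\Pi_k^j\in\mathcal S^{-k-1,k+1}$. Inserting this in the formula for $W_{k+1}-W_k$ gives the claim for $k+1$.

Set $\Pi^j=\Pi_K^j$ and $\operatorname{diag}E=\sum_j\Pi^jE\Pi^j$. Differentiating $\Pi^j\Pi^l=\delta_{jl}\Pi^j$ gives $\operatorname{diag}W_K=0$ and $i[W_K,\Pi^j]=\partial_t\Pi^j$. Define
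$$R=(1-\operatorname{diag})(W_{K-1}-W_K).$$
Then properties 1 and 2 hold.

Moreover $\hat H=H_K+\operatorname{diag}W_{K-1}+W_K$. Hence $i[\hat H,\Pi^j]=\partial_t\Pi^j$, which gives the intertwining. The propagator exists and is holomorphic by the Dyson series, since $\hat H-H(t,\lambda_0)$ has order $0$.

For real $z$, induction shows that $\dagger$ fixes $H_k$, $\Pi_k^\pm$, $\Pi_k^0$ and $W_k$, and exchanges $\Pi_k^\uparrow$ with $\Pi_k^\downarrow$. This gives property 4. ∎

**Lemma 3.2.** For $s,t\ge T$,
$$\|U_z(t,s)\Pi^\pm(s)\|\le Ce^{C|\operatorname{Im}z||t-s|}.\tag{3}$$
For $\operatorname{Im}z>0$,
$$\int_s^\infty\|U_z(t,s)\Pi^+\phi\|_{-1/2}^2\,dt+\int_T^s\|U_z(t,s)\Pi^-\phi\|_{-1/2}^2\,dt\le\frac{C\|\phi\|^2}{\operatorname{Im}z}.\tag{4}$$
For $t\ge s$,
$$\|U_z(t,s)\Pi^\uparrow(s)\|+\|U_z(s,t)\Pi^\downarrow(t)\|\le Ce^{-c(t-s)}.\tag{5}$$

*Proof.* By Cauchy's estimate, $R(t,z)-R(t,\operatorname{Re}z)$ maps $\mathcal H_{-1/2}$ to $\mathcal H_{1/2}$ with norm $O(\rho|\operatorname{Im}z|)$. So by (1), solutions of $D_t\psi=\hat H\psi$ satisfy
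$$\frac d{dt}q(\psi)=-2\operatorname{Im}z\,\big(\|u\|_{L^2}^2+O(\rho)\|\psi\|_{-1/2}^2\big).$$
The inequalities (2) persist on $\operatorname{Ran}\Pi^\pm(t,z)$, by property 1. On these ranges the bracket is therefore comparable to $\|\psi\|_{-1/2}^2$, and $\pm q(\psi)$ is comparable to $\|\psi\|^2$. Gronwall's inequality gives (3). Integrating, and using the sign of $q$, gives (4).

The map $\Pi_*^\uparrow$ identifies $\operatorname{Ran}\Pi^\uparrow(t,z)$ with a fixed finite-dimensional space. There the equation is an ODE whose matrix is uniformly close to a constant matrix with spectrum in the upper half-plane. It is therefore exponentially stable. The block $\downarrow$ is treated in the same way, backwards in time. ∎

In Sections 4–6, $\lambda_0$ is not a threshold, so $\Pi^0=0$. Fix a compact interval $\Omega\subset\mathbb D$ with $\lambda_0$ in its interior. Since definiteness persists, $\Pi^\pm(H_{\rm out}(\lambda))=\Pi^\pm_{\rm out}(\lambda)$ for $\lambda\in\Omega$.

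## 4. A Plancherel inequality in the mass

Put $r=R/\rho$. For a real, bounded, compactly supported function $f$ on $[T,\infty)$, define
$$A_f(z)=\int f(t)\,U_z(T,t)\,\Pi^-(t)\,r(t)\,\Pi^+(t)\,U_z(t,T)\,dt .$$
This is a holomorphic function with values in the Hilbert–Schmidt operators on $\mathcal H_0$.

**Proposition 4.1.** For $1\le p\le2$,
$$\int_\Omega\|A_f(\lambda)\|_{\rm HS}^2\,d\lambda\le C\|f\|_{L^p}^2 .$$

*Proof.* First let $p=2$. For real $\lambda$, the operator $A_f$ maps the Hilbert space $(\operatorname{Ran}\Pi^+(T),q)$ to $(\operatorname{Ran}\Pi^-(T),-q)$, and its Hilbert adjoint is $-A_f^\dagger$. Thus $\|A_f\|_{\rm HS}^2$ is uniformly comparable to $-\operatorname{tr}A_f^\dagger A_f$.

Expand this trace as a double integral, using $U_\lambda(t,s)^\dagger=U_\lambda(s,t)$. The regions $s<t$ and $s>t$ give complex conjugate contributions. Hence $-\operatorname{tr}A_f^\dagger A_f=-2\operatorname{Re}G(\lambda)$, where
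$$G(z)=\iint_{s<t}f(s)f(t)\operatorname{tr}\big[r(s)\,U_z(s,t)\Pi^-(t)\,r(t)\,U_z(t,s)\Pi^+(s)\big]\,ds\,dt .$$
All factors are evaluated at $z$, so $G$ is holomorphic in $\mathbb D$.

For $\operatorname{Im}z>0$, both propagators in $G$ run in the direction in which they are damped. To use this, let $N=K/2$. Then $\Lambda^{-N}$ is Hilbert–Schmidt and $\Lambda^Nr\Lambda^N$ is uniformly bounded. So the trace is at most $Ck_+k_-$ in modulus, where
$$k_+=\|\Lambda^{-N}U_z(t,s)\Pi^+(s)\Lambda^{-N}\|_{\rm HS},\qquad k_-=\|\Lambda^{-N}U_z(s,t)\Pi^-(t)\Lambda^{-N}\|_{\rm HS}.$$
Apply (4) to $\phi=\Lambda^{-N}e_i$ and sum over an orthonormal basis $(e_i)$. This gives
$$\sup_s\int_s^\infty k_+^2\,dt+\sup_t\int_T^tk_-^2\,ds\le\frac C{\operatorname{Im}z}.$$
Cauchy–Schwarz, applied to $|f(s)|k_+$ and $|f(t)|k_-$, now yields
$$|G(z)|\le C\|f\|_{L^2}^2/\operatorname{Im}z .$$

Choose $[\lambda_-,\lambda_+]\subset\mathbb D$ containing $\Omega$ in its interior, and put $w(z)=(\lambda_+-z)(z-\lambda_-)$. On the upper semicircle with this diameter, $|w(z)|=(\lambda_+-\lambda_-)\operatorname{Im}z$. Deforming the segment to the semicircle gives
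$$\int_{\lambda_-}^{\lambda_+}w\cdot(-2\operatorname{Re}G)\,d\lambda\le C\|f\|_{L^2}^2 .$$
The integrand is nonnegative, and $w\ge c>0$ on $\Omega$. This proves the case $p=2$. (This localization is modelled on Killip's local sum rules [Ki].)

For general $p$, normalize $\|f\|_{L^p}=1$. The part of $f$ where $|f|\le1$ has $L^2$ norm at most $1$. The rest has $L^1$ norm at most $1$, and for it we use the bound $\|A_f(\lambda)\|_{\rm HS}\le C\|f\|_{L^1}$, which follows from (3). ∎

For real $\lambda$, write $U=U_\lambda$. The blocks $+,\uparrow$ will be solved forwards in time and the blocks $-,\downarrow$ backwards. For $I=[s,t]$, put $(s_j,t_j)=(s,t)$ if $j\in\{+,\uparrow\}$ and $(s_j,t_j)=(t,s)$ if $j\in\{-,\downarrow\}$. The size of the first Born approximation on $I$ is
$$b(I)=\sum_{j,l}\Big\|\int_IU(t_j,\tau)\,\Pi^jR\,\Pi^l\,U(\tau,s_l)\,d\tau\Big\| .$$
It is continuous in $\lambda$, and for $1\le p\le2$ it satisfies
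$$b(I)\le C\|\rho\|_{L^1(I)},\qquad b(I)\le C\|A_{\rho1_I}(\lambda)\|_{\rm HS}+C\|\rho\|_{L^p(I)} .\tag{6}$$
The first bound follows from (3) and (5). For the second, the terms with $j=l$ vanish. The $(-,+)$ term is $U(s,T)A_{\rho1_I}U(T,s)$, and the $(+,-)$ term is $U(t,T)A_{\rho1_I}^\dagger U(T,t)$. In every other term the integrand is at most $C\rho(\tau)(e^{-c(\tau-s)}+e^{-c(t-\tau)})$, and Hölder's inequality applies.

Following Christ and Kiselev [CK1], we sum over nested partitions. A *tree* is a sequence of partitions $\mathcal D_0=\{[T,\infty)\},\mathcal D_1,\dots$, each obtained from the previous one by cutting every interval in two, such that the cut points are dense in $[T,\infty)$. Put
$$\gamma_k(s)^2=\sum_{\substack{I\in\mathcal D_k\text{ bounded}\\I\subset[s,\infty)}}b(I)^2,\qquad\varepsilon(s)=\sum_k\gamma_k(s).$$
Call $\lambda\in\Omega$ *good* if $\varepsilon(T)<\infty$ for some tree. In that case $\varepsilon(s)\to0$ as $s\to\infty$, by dominated convergence.

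**Proposition 4.2.** In cases (a), (b) and (c) of Theorem 1, the set of $\lambda\in\Omega$ that are not good is, respectively, null, of Hausdorff dimension at most $2(1-\delta)$, and empty.

*Proof.* For (a) and (c), cut each interval into two pieces with equal $\int\rho^p$, taking $p=1$ in (c). In case (c), the first bound in (6) gives $\gamma_k(T)\le C2^{-k/2}$. In case (a), the second bound and Proposition 4.1 give
$$\|\gamma_k(T)\|_{L^2(\Omega)}\le C2^{k(1/2-1/p)},$$
which is summable.

For (b), cut an unbounded interval $[S,\infty)$ at $2S$, and bisect bounded intervals. For $S=2^iT$, let $\gamma_{S,k}^2$ be the sum of $b(I)^2$ over the $2^k$ equal subintervals of $[S,2S]$. It suffices to show that $\sum_{S,k}\gamma_{S,k}<\infty$ outside a set of the stated dimension.

The first bound in (6) gives $\gamma_{S,k}\le C2^{-k/2}S^{1-\delta}$. So the terms with $2^k>S$ contribute at most $C\sum_SS^{1/2-\delta}<\infty$.

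Let $2(1-\delta)<\alpha\le1$. Let $\mu$ be a probability measure on $\Omega$ with $\mu(\Omega')\le C|\Omega'|^\alpha$ for all intervals $\Omega'$. Fix $I\subset[S,2S]$, and put $A=A_{\rho1_I}$ and $\eta=\|\rho\|_{L^2(I)}$.

By (3), $\|A(z)\|_{\rm HS}\le CS^{1/2}\eta$ for $|\operatorname{Im}z|\le1/S$. Cauchy's estimates then give $\|A\|_{H^m(\Omega)}\le C_mS^{m+1/2}\eta$. Interpolating with the bound $\|A\|_{L^2(\Omega)}\le C\eta$ of Proposition 4.1 gives
$$\|\partial_\lambda A\|_{L^2(\Omega)}\le C_mS^{1+1/(2m)}\eta .$$
Cut $\Omega$ into intervals $\Omega'$ of length comparable to $1/S$. On each of them,
$$\sup_{\Omega'}\|A\|_{\rm HS}^2\le C\int_{\Omega'}\big(S\|A\|_{\rm HS}^2+S^{-1}\|\partial_\lambda A\|_{\rm HS}^2\big)\,d\lambda .$$
Hence $\int\|A\|_{\rm HS}^2\,d\mu\le C_mS^{1-\alpha+1/m}\eta^2$. Summing over $I$ and using (6) with $p=2$, we obtain
$$\int\gamma_{S,k}^2\,d\mu\le C_mS^{2(1-\delta)-\alpha+1/m}.$$
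The exponent is negative for large $m$, and only $O(1+\log S)$ values of $k$ satisfy $2^k\le S$. So the Borel set on which the series diverges is $\mu$-null. By Frostman's lemma its dimension is at most $2(1-\delta)$. ∎

## 5. The outgoing problem on a half-line

Fix a good $\lambda$. Put $\Pi^>=\Pi^++\Pi^\uparrow$ and $\Pi^<=\Pi^-+\Pi^\downarrow$. For a solution $\psi$, continuous in $\mathcal H_0$, of
$$D_t\psi=(\hat H+R)\psi+F,\qquad F\in L^1(\mathcal H_0),\tag{7}$$
write $x=\Pi^>\psi$ and $y=\Pi^<\psi$.

At time $t$ we use the norm
$$|\phi|=\sup_{\tau\ge t}\|U(\tau,t)\Pi^>\phi\|+\sup_{T\le\tau\le t}\|U(\tau,t)\Pi^<\phi\| .$$
By Lemma 3.2 these norms are uniformly equivalent to $\|\cdot\|$. In them, $U$ is a contraction forwards on $\operatorname{Ran}\Pi^>$ and backwards on $\operatorname{Ran}\Pi^<$. Multiply $b$, and hence $\gamma_k$ and $\varepsilon$, by a fixed constant to account for the change of norms. Write $|F|_I=\int_I|F|$.

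**Lemma 5.1.** Suppose $\varepsilon(s)\le1/12$. Let $\psi$ solve (7) on $I_0=[s,t]$, and put $M=\sup_{I_0}|\psi|$. Then
$$M\le2|x(s)|+2|y(t)|+4|F|_{I_0},\qquad|y(s)|\le|y(t)|+3\varepsilon(s)M+2|F|_{I_0}.\tag{8}$$

*Proof.* We adapt to a boundary value problem the refinement argument used for Young and rough differential equations [Da].

For $I=[s',t']\subset I_0$ define
$$\mathcal O_IG=\Big(\int_IU(t',\tau)\Pi^>G\,d\tau,\ \int_IU(s',\tau)\Pi^<G\,d\tau\Big),$$
$$\varphi_I(\tau)=U(\tau,s')x(s')+U(\tau,t')y(t').$$
Give pairs the sum norm. By contractivity, $|\mathcal O_IG|$ is subadditive under subdivision of $I$ and is at most $|G|_I$. Put
$$d(I)=|x(t')-U(t',s')x(s')|+|y(s')-U(s',t')y(t')|,\qquad e(I)=|\mathcal O_IR(\psi-\varphi_I)| .$$
Duhamel's formula gives $d(I)=|\mathcal O_I(R\psi+F)|$. Hence $d$ is subadditive, and
$$d(I)\le b(I)M+e(I)+|F|_I .\tag{9}$$

Split $I$ at $\tau_0$ into a left part $I'$ and a right part $I''$. Then
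$$\varphi_{I'}-\varphi_I=U(\cdot,\tau_0)\big(y(\tau_0)-U(\tau_0,t')y(t')\big),$$
$$\varphi_{I''}-\varphi_I=U(\cdot,\tau_0)\big(x(\tau_0)-U(\tau_0,s')x(s')\big).$$
Therefore
$$e(I)\le e(I')+e(I'')+b(I')d(I'')+b(I'')d(I').\tag{10}$$

Now let $I\subset I_0$ belong to the tree. Let $E_k$ and $\Gamma_k(I)$ be the sums of $e$ and of $b^2$ over its descendants in $\mathcal D_k$. Write $\gamma_k=\gamma_k(s)$ and $\varepsilon=\varepsilon(s)$. By (9) and (10),
$$E_k\le(1+\gamma_{k+1})E_{k+1}+\Gamma_{k+1}(I)M+\gamma_{k+1}|F|_I .$$
Duhamel's formula also gives $e(I')\le C|I'|\,|R\psi+F|_{I'}$ for every $I'$. Since the mesh tends to zero on $I$, it follows that $E_k\to0$. As $\prod(1+\gamma_k)\le2$, iteration yields
$$e(I)\le2M\sum_k\Gamma_k(I)+2\varepsilon|F|_I .$$

An arbitrary interval $I\subset I_0$ is exhausted by the maximal tree intervals that it contains. These have disjoint interiors, and there are at most two in each generation. Sum (9) over them. The leftover end pieces contribute $o(1)$, so
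$$d(I)\le(2\varepsilon+2\varepsilon^2)M+(1+2\varepsilon)|F|_I\le3\varepsilon M+2|F|_I .$$
Taking $I=I_0$ gives the second inequality in (8). For the first, use
$$|\psi(\tau)|\le|x(s)|+|y(t)|+d([s,\tau])+d([\tau,t])$$
and absorb the term $6\varepsilon M\le M/2$. ∎

Call a solution on a future half-line *outgoing* if it is bounded and $(1-\Pi^+_{\rm out}(\lambda))\psi(t)\to0$. For a bounded solution, $\Pi^\uparrow\psi\to0$ automatically, by (5) and Duhamel's formula, since $R\psi\to0$ and $F\in L^1$. So a bounded solution is outgoing exactly when $y(t)\to0$.

**Proposition 5.2.** Suppose $\varepsilon(s)\le1/12$. For each $x_0\in\operatorname{Ran}\Pi^>(s)$ and each $F\in L^1([s,\infty);\mathcal H_0)$, there is a unique outgoing solution of (7) with $x(s)=x_0$. It satisfies
$$\sup_{[s,\infty)}|\psi|\le2|x_0|+4|F|_{[s,\infty)},\qquad|y(s)|\le3\varepsilon(s)\sup_{[s,\infty)}|\psi|+2|F|_{[s,\infty)} .\tag{11}$$

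*Proof.* Lemma 5.1 also holds with $\vartheta R$ in place of $R$, for $0\le\vartheta\le1$. For $F=0$, the maps $\psi(s)\mapsto(x(s),y(t))$ are norm-continuous in $\vartheta$ and uniformly bounded below. At $\vartheta=0$ the map is bijective, so it is bijective at $\vartheta=1$. Hence (7) has a solution $\psi_t$ on $[s,t]$ with $x_t(s)=x_0$ and $y_t(t)=0$.

By (8), these solutions are uniformly bounded. For $t'>t$, the second inequality of (8) on $[t,t']$ shows that $y_{t'}(t)\to0$ as $t\to\infty$, uniformly in $t'$. The first inequality gives
$$\sup_{[s,t]}|\psi_{t'}-\psi_t|\le2|y_{t'}(t)| .$$
So $\psi_t$ converges locally uniformly to an outgoing solution. Letting $t\to\infty$ in (8) gives (11) for every outgoing solution, and hence uniqueness. ∎

## 6. Proof of Theorem 1

Countably many intervals $\Omega$ cover the non-threshold values of $\lambda$. By Lemma 2.2 and Proposition 4.2, it suffices to prove the following for values of $\lambda$ that are good at both ends:

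* $P-\lambda$ is Fredholm of index $0$;
* it is injective for all stable $\lambda$, and for all but countably many others.

The first step extends the Krein space argument of [DS2] to semidefinite subspaces.

**The boundary subspaces.** Let $\mathcal V_{\rm out}(t)$ be the space of data at time $t$ of outgoing solutions with $F=0$. Define $\mathcal V_{\rm in}(t)$ in the same way at the past end.

For large $t$, (11) shows that $\mathcal V_{\rm out}(t)$ is the graph of an operator
$$Z_t:\operatorname{Ran}\Pi^>(t)\to\operatorname{Ran}\Pi^<(t),\qquad\|Z_t\|\to0 .$$
It is $q$-nonnegative, because $q(\psi)=\lim q(\Pi^+\psi(t))$. It contains a uniformly positive closed subspace of finite codimension, namely the graph over $\operatorname{Ran}\Pi^+(t)$.

Recall that a nonnegative subspace is maximal if and only if it projects onto $\mathcal K^+$ in one, and then in every, fundamental decomposition $\mathcal H_0=\mathcal K^+\oplus\mathcal K^-$ [Bo, Ch. V].

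For the model $H_{\rm out}(\lambda)$, the ranges of $\Pi^\uparrow$ and $\Pi^\downarrow$ are neutral and are dual to each other under $q$. Hence $\operatorname{Ran}(\Pi^++\Pi^\uparrow)$ is maximal nonnegative for the model. Projecting onto $\mathcal K^+$ is an open condition, so $\mathcal V_{\rm out}(t)$ is maximal nonnegative for large $t$. The evolution preserves $q$, so all these properties hold at $t=0$. Similarly, $\mathcal V_{\rm in}(0)$ is maximal nonpositive.

Thus $\mathcal V_{\rm out}(0)$ and $\mathcal V_{\rm in}(0)$ are graphs of contractions $Z^\pm:\mathcal K^\pm\to\mathcal K^\mp$. Moreover $Z^+$ is a strict contraction plus an operator of finite rank. So $1-Z^-Z^+$ is Fredholm of index $0$. Therefore the addition map
$$\mathcal V_{\rm out}(0)\oplus\mathcal V_{\rm in}(0)\to\mathcal H_0\tag{12}$$
is Fredholm of index $0$.

**Kernel and cokernel.** The kernel of $P-\lambda$ is isomorphic to $\mathcal V_{\rm out}(0)\cap\mathcal V_{\rm in}(0)$.

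Given $f\in Y$, Proposition 5.2 and the Cauchy problem provide solutions on $[0,\infty)$ and on $(-\infty,0]$ that satisfy the respective conditions at infinity. Their jump at $t=0$ defines a class in the cokernel of (12). This class depends only on $f$, linearly, and it vanishes exactly when $f\in(P-\lambda)X_\lambda$.

Every class occurs. Indeed, take $f=(P-\lambda)(\chi u)$, where $u$ is any homogeneous solution and $\chi(t)$ rises from $0$ to $1$ on $[-2,-1]$. So the two cokernels are isomorphic, and $P-\lambda$ is Fredholm of index $0$.

**Injectivity.** Let $u$ lie in the kernel, and put $\psi=\psi_u$. Then $q(\psi)=0$. By Cauchy–Schwarz, a neutral vector of a nonnegative subspace is $q$-orthogonal to that subspace. Pair $\psi(t)$ with $(1+Z_t)\Pi^+\psi(t)$. Since $(\Pi^+)^\dagger=\Pi^+$, this gives
$$\|\Pi^+\psi(t)\|\le C\|Z_t\|\,\|\psi(t)\| .$$
The same bound holds for $\Pi^<\psi=Z_t\Pi^>\psi$. Hence $\|\psi(t)\|\le C\|\Pi^\uparrow\psi(t)\|$ for large $t$.

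If $\lambda$ is stable, then $\Pi^\uparrow=0$, so $u=0$.

In general, apply Duhamel's formula to $\Pi^\uparrow\psi$. Using (5), $\|R(t)\|\to0$ and Gronwall's inequality, we find that $\psi$ decays exponentially. The same holds in the past, so $u\in L^2(\mathbb R\times\Sigma)$. For two such solutions, with parameters $\lambda\ne\lambda'$,
$$\frac d{dt}q(\psi_u,\psi_{u'})=i(\lambda-\lambda')\langle u,u'\rangle .$$
Integrating shows that $u\perp u'$ in $L^2(\mathbb R\times\Sigma)$. This space is separable, so only countably many $\lambda$ can occur. ∎

## 7. Proof of Theorem 2

We construct $u_m\in C_c^\infty$ with disjoint time supports such that $\sup_t\|\psi_{u_m}\|\to\infty$ while $\|(P-\lambda)u_m\|_Y$ stays bounded. After normalization, this sequence has no convergent subsequence, but its images tend to zero. That is impossible for a Fredholm operator.

We take $u_m=w_m(t)\,e(x)$, where $\Delta e=\mu e$ and $\mu$ is chosen so that $E=\mu+\lambda>0$. On such functions $P-\lambda$ acts as $-(\partial_t^2+E+V)$.

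We use the von Neumann–Wigner ansatz. If $\varphi'=2\zeta(t)\cos^2kt$, direct differentiation shows that $w=e^\varphi\cos kt$ solves $w''+(k^2+V)w=0$ with
$$V=2k\,\zeta\sin2kt-\varphi''-(\varphi')^2 .\tag{13}$$

**(a) One packet.** For each $m\ge2$, fix $\chi_m\in C_c^\infty(-1,1)$ with $0\le\chi_m\le m=\chi_m(0)$. For $k^2\in[1/m,m]$ and large $\ell$, take $\zeta=\ell^{-1}\chi_m'(t/\ell)$ and $\varphi(-\infty)=0$.

Integration by parts gives $\varphi=\chi_m(t/\ell)+O_m(1/\ell)$. The potential (13) is supported in $[-\ell,\ell]$, and $|V^{(j)}|\le C_m/\ell$ for $j\le m$.

Cut $w$ off on the two unit intervals adjacent to $[-\ell,\ell]$, and call the result $\tilde w$. For $\ell$ large, depending on $m$, we have
$$\sup|\tilde w|\ge e^m/2,\qquad\|\tilde w''+(E+V)\tilde w\|_{L^1}\le C(1+\sqrt E)\quad\text{if }|E-k^2|\le e^{-m}/\ell ,\tag{14}$$
with $C$ absolute. Indeed, $|w|\le2$ and $|w'|\le2k$ where the cutoff varies, and $\|\tilde w\|_{L^1}\le Ce^m\ell$.

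**Covering all energies.** At stage $m$, place translated packets in consecutive intervals $[t_i,t_{i+1}]$, with
$$\ell_i=2C_m\sqrt{t_i},\qquad t_{i+1}=t_i+2\ell_i+2 .$$
Start beyond the previous stage, and so late that (14) holds and $t_{i+1}\le4t_i$. Then $|V^{(j)}(t)|\le t^{-1/2}$ for $j\le m$ throughout the stage.

Since $\sqrt{t_{i+1}}-\sqrt{t_i}$ is bounded, $\ell_i=O(i)$, and so $\sum1/\ell_i=\infty$. We can therefore choose finitely many frequencies $k_i$ so that the intervals $|E-k_i^2|\le e^{-m}/\ell_i$ cover $[1/m,m]$. This ends stage $m$.

Let $V$ be the sum of all the packets. For each $j$, the stages $m<j$ occupy a compact set, so $V^{(j)}=O(\langle t\rangle^{-1/2})$. Every $E>0$ is covered at all late stages, and (14) supplies the functions $w_m$.

**(b)** Take $\mu=0$, $k^2=\lambda$ and $\zeta=t^{-1}\chi'(\log t)$, with $\zeta=0$ for $t\le1$. Here $\chi\ge0$ is a sum of bumps in $(1,\infty)$ with heights tending to infinity, separated by unit gaps, and with all derivatives of positive order bounded.

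Integration by parts gives $\varphi=\chi(\log t)+O(1)$. The potential (13) and all its derivatives are $O(1/t)$. Cutting $w$ off in the gaps on either side of each bump gives the functions $w_m$. ∎

## 8. Proof of Theorem 3

### (a) Thresholds

Use Section 3 with $z=\lambda_0=\lambda$, now including the block $\Pi^0$. Let $\psi$ be a bounded solution of (7) on $[s,\infty)$, with $\langle t\rangle^{J-1}F\in L^1$. Put $x=\Pi^>\psi$, $y=\Pi^<\psi$ and $\phi=\Pi_*^0\psi$. For large $t$ these three components parametrize $\mathcal H_0$, through
$$\psi=(1-\Pi^0(t)+\Pi_*^0)^{-1}(x+y+\phi).$$

On $\operatorname{Ran}\Pi_*^0$ we have $\|e^{itH_*}\|\le C\langle t\rangle^{J-1}$, and no nonzero orbit tends to zero. Hence the outgoing solutions with $x(s)=x_0$ are exactly the bounded solutions of
$$\begin{aligned}
x(t)&=U(t,s)x_0+i\int_s^tU(t,\tau)\Pi^>(R\psi+F)\,d\tau,\\
y(t)&=-i\int_t^\infty U(t,\tau)\Pi^<(R\psi+F)\,d\tau,\\
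\phi(t)&=-i\int_t^\infty e^{i(t-\tau)H_*}\Pi_*^0\big((H-H_*)\psi+F\big)\,d\tau .
\end{aligned}$$
The operators $R$ and $\Pi_*^0(H-H_*)$ are $O(\tau^{-\delta})$ on $\mathcal H_0$. So for large $s$ this system is a contraction on bounded continuous functions, with constant $O(s^{J-\delta})$. The outgoing problem is therefore uniquely solvable, and the second estimate in (11) holds with $\varepsilon(s)=C\int_s^\infty\rho$.

As before, $\mathcal V_{\rm out}(s)$ is nonnegative and is a graph of small slope over $\operatorname{Ran}\Pi^>(s)$. Since $\Pi^0$ has finite rank, it has finite codimension in a maximal nonnegative subspace. It still contains a uniformly positive subspace of finite codimension. The corresponding statements hold at the past end. So (12) is Fredholm, and Section 6 shows that $P-\lambda$ is Fredholm.

For the massless scalar wave operator the energy $q(H_*\psi,\psi)$ is nonnegative, so it vanishes only on $\ker H_*$. Nonzero real eigenvalues are therefore of definite type. If $H_*^3\psi=0$, then $H_*\psi$ has energy zero, so $H_*^2\psi=0$. Thus $J\le2$.

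### (b) Non-symmetric perturbations

The operator $P_1$ is bounded between the relevant spaces. The index is constant along continuous paths of semi-Fredholm operators. So it suffices to show that $P+P_1-\lambda$ has finite-dimensional kernel and closed range for every such $P_1$.

Suppose not. Then it is not bounded below on any closed subspace of finite codimension. So there are $u_k$ of norm $1$ with $(P+P_1-\lambda)u_k\to0$, whose data $\psi_k(0)$ tend weakly to $0$. It follows that $\psi_k(t)\rightharpoonup0$ for each $t$.

In the first-order system, $P_1$ adds to $H$ a pseudodifferential term $W(t)$ of order $0$, with $\int\|W\|\,dt<\infty$. Define $Q^\pm(t)$ as in Lemma 2.2, using the coefficients at time $t$, and put
$$m_\pm(t)=\limsup_k\|Q^\pm(t)\psi_k(t)\| .$$

The operator $\partial_tQ^\pm-i[H+W,Q^\pm]$ has order $0$ and is off-diagonal with respect to $Q^\pm$. The two eigenvalues $\beta\cdot\xi\pm a^{1/2}|\xi|_h$ of the principal symbol of $H$ are distinct. So we can add a correction of order $-1$ to $Q^\pm$, obtaining $\tilde Q^\pm$, such that $\partial_t\tilde Q^\pm-i[H+W,\tilde Q^\pm]$ has order $-1$.

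By compactness, $\phi_k=\tilde Q^\pm\psi_k$ then solves $D_t\phi_k=(H+W)\phi_k$ up to an error tending to $0$ in $L^1_{\rm loc}(\mathcal H_0)$. Up to $o(1)$ as $k\to\infty$, the quantity $\pm q(\phi_k(t))$ is comparable to $\|\phi_k(t)\|^2$, with constants independent of $t$. The charge identity therefore gives
$$m_\pm(t)^2\le Cm_\pm(s)^2+C\Big|\int_s^t\|W\|\,m_\pm^2\,d\tau\Big| .$$
By Gronwall's inequality, $m_\pm(t)\le Cm_\pm(s)$ for all $s$ and $t$.

Apply the second estimate in (11), including $W\psi_k$ in the source. The essential norm of $Q^-(s)-\Pi^-(s)$ tends to $0$, so we obtain $m_-(s)\to0$ as $s\to+\infty$. Similarly $m_+(s)\to0$ as $s\to-\infty$. Hence $m_\pm\equiv0$, that is, $\psi_k(t)\to0$ for each $t$.

By dominated convergence $P_1u_k\to0$ in the target space, so $(P-\lambda)u_k\to0$. Since $P-\lambda$ is Fredholm, a subsequence of $(u_k)$ converges. Its limit has norm $1$ and vanishes identically, a contradiction.

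### (c) Wavefront sets

Use Section 3 with $z=\lambda_0=\lambda$, with $K$ arbitrarily large and with $T>t_0$. Put $W=\hat H-H_K\in\mathcal S^{0,1}$ and $S=(H_K-\sigma_0)^K$.

The operator $S$ is an isomorphism $\mathcal H_K\to\mathcal H_0$ that commutes with all $\Pi^j$. Since $\theta=1$, the commutator $[D_t-\hat H,S]=(D_tS)-[W,S]$ has order $K$ and norm $O(\rho)$, which is integrable. By (3) and Gronwall's inequality, $U(t,s)\Pi^-$ is uniformly bounded on $\mathcal H_K$. Hence, for $\psi=\psi_u$,
$$\Pi^-\psi(T)=-i\int_T^\infty U(T,\tau)\Pi^-R\psi\,d\tau\in\mathcal H_K .$$
The three finite-rank projections also map into $\mathcal H_K$.

Put $\phi(t)=U(t,T)\Pi^+\psi(T)$. Duhamel's formula gives $\psi-\phi\in C(\mathcal H_K)$. The equation then gives $\psi-\phi\in C^j(\mathcal H_{K-j})$ for $j\le K$. So on $t>T$, the function $u$ agrees with the first component of $\phi$ modulo $H^K_{\rm loc}$.

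For $\sigma<-\sigma_0-1$, let $G_\sigma(t)$ be the resolvent $(\sigma-H_K)^{-1}$ on $\operatorname{Ran}\Pi^+$, composed with $\Pi^+$. It is given by
$$G_\sigma=\frac1{2\pi i}\int(\sigma-\zeta)^{-1}(\zeta-H_K)^{-1}d\zeta$$
over the contour of $\Pi^+$. So $G_\sigma$ and its time derivatives are $O(|\sigma|^{-1/2})$ on $\mathcal H_0$.

We have $\phi=G_\sigma(\sigma-D_t+W)\phi$. For a smooth operator-valued $\chi$ with compact support in $(T,\infty)$, integration by parts gives
$$\int e^{-i\sigma t}\chi\phi\,dt=\int e^{-i\sigma t}\big(D_t(\chi G_\sigma)+\chi G_\sigma W\big)\phi\,dt .$$
After $2K+2$ iterations, the integral is $O(|\sigma|^{-K-1})$ in $\mathcal H_0$. Thus $u$ is microlocally in $H^K$ on $\{t>T,\ \sigma<0\}$.

For large $t$ the field $\partial_t$ is timelike, so past-directed null covectors have $\sigma<0$. By propagation of singularities [Hö, Ch. 26], $H^K$ regularity is constant along null bicharacteristics in $t>t_0$. Each of these reaches arbitrarily large $t$. Since $K$ is arbitrary and $P$ is elliptic off the light cone, the claim follows. ∎
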